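\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\S{{\mathbb S}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\begin{document}
\title{The flux domain of a singly periodic minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{secintro}
Minimal surfaces with vertical ends in $\R^2\times\S^1$ are closely tied to convex polygons.
Karcher~\cite{ka} built an embedded genus zero surface with $2k$ Scherk-type ends from a convex
polygon with $2k$ unit edges. P\'erez and Traizet~\cite{pt} showed that there is no other
embedded surface of genus zero with finitely many such ends. Mazet, Rodr\'\i guez and
Traizet~\cite{mrt} then used unbounded polygons to obtain infinitely many ends. In arbitrary
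genus, the surfaces with four ends were classified by Meeks and Wolf~\cite{mw}, and
Bi~\cite{bi} has recently removed the periodicity assumption from their theorem.

In infinite topology the ends need not have any prescribed behavior, and it is not clear that
there is a polygon to speak of. In this paper we attach a convex domain to \emph{every} proper
minimal surface in $\R^2\times\S^1$, and we determine which domains arise. No assumption is made
on the genus, the ends, the curvature or the area.

Let $\S^1=\R/2\Z$, let $\pi:\R^2\times\S^1\to\R^2$ be the projection, and let $M$ be a properly
immersed minimal surface without boundary, possibly disconnected. We write $\mu$ for its area
measure and $N=(\nu,N_3)$ for its unit normal, which is defined up to sign.

\begin{definition}\label{def1}
The potential of $M$ is the convex function $\Phi$ on $\R^2$, unique up to an affine function,
such that
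\begin{equation}\label{eqpot}
D^2\Phi=\tfrac12\,\pi_*\big((N_3^2\,I+\nu\otimes\nu)\,\mu\big).
\end{equation}
The flux domain $\Omega$ of $M$ is the interior of the set $\partial\Phi(\R^2)$ of subgradients
of $\Phi$. The shadow of $M$ is the closed set $U=\pi(M)$.
\end{definition}

The flux domain is convex and is defined up to translation. It is empty only when $M$ is a
union of parallel vertical annuli, and we exclude this case throughout. We prove:

\begin{theorem}\label{th1}
The flux domain of $M$ is either the plane or a convex polygonal domain, with a locally finite
family of sides, whose bounded sides have integer length. It is bounded if and only if $M$ has
linear area growth, and then its perimeter is even. Conversely, every such domain is the flux
domain of some $M$.
\end{theorem}

The proof also describes $M$ at infinity. Each vertex of $\Omega$ gives a wedge which is free
of $M$. A bounded side of length $m$ gives exactly $m$ vertical sheets, counted with
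multiplicity, which go to infinity in the direction normal to that side.

\medskip

We recall the construction of \cite{ka,mrt}. Divide the boundary of a convex domain into unit
edges, marked alternately $+\infty$ and $-\infty$. Suppose there is a minimal graph over the
domain with these boundary values, whose conjugate function takes its values in $[0,1]$. The
conjugate surface extends by reflection to an embedded genus zero surface in $\R^2\times\S^1$,
which we call a \emph{saddle tower}. The graph exists on every such domain that has a vertex,
except for the \emph{special} domains. These are the parallelograms with sides $1$ and $k-1\geq2$,
and the domains bounded by a unit edge and two parallel half lines. The half plane and the strips
give doubly periodic surfaces. The flux domain of a saddle tower is the domain it was built on.
So Theorem~\ref{th1} says that, apart from the plane and possibly the special domains,
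arbitrary topology produces no flux domain that is not already seen in genus zero.

Our next two results single out the saddle towers by an extremal property. We write $|E|$ for
the area of a planar set.

\begin{definition}\label{def2}
A connected, properly embedded, non-flat minimal surface $M$ is a bigraph if, after a vertical
translation, it is invariant under $x_3\mapsto-x_3$ and $M^+=M\cap\{0<x_3<1\}$ is the graph of a
smooth function over an open set $U^+\subset\R^2$.
\end{definition}

\begin{theorem}\label{th2}
Assume that $U\neq\R^2$, which is always the case when $\Omega\neq\R^2$. Then
\begin{equation}\label{eqmain}
|E\cap U|\leq|\partial\Phi(E)|\qquad\mbox{for every Borel set }E\subset\R^2 .
\end{equation}
In particular $|U|\leq|\Omega|$. If $M$ is connected, embedded and not flat, then
(\ref{eqmain}) is an equality for all $E$ if and only if $M$ is a bigraph.
\end{theorem}

When $\Omega$ is bounded, equality for all $E$ amounts to the single equation $|U|=|\Omega|$.

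\begin{theorem}\label{th3}
Let $M$ be connected, embedded, non-flat and of genus zero, with $U\neq\R^2$. Then
(\ref{eqmain}) is an equality for all $E$ if and only if $M$ is a saddle tower, with finitely or
infinitely many ends.
\end{theorem}

For a single graph, $\Phi$ is the classical potential that reduces Bernstein's theorem to
J\"orgens' theorem (see Nitsche~\cite{ni}). Pushing the stress tensor of a surface forward to a
plane is an idea of Almgren, developed by De Philippis and Pigati~\cite{dp}. Theorem~\ref{th2} is
modeled on the theory of amoebas. Its inequality is proven by the argument of Passare and
Rullg\aa rd~\cite{pr}, and its equality case corresponds to the characterization of Harnack
curves by Mikhalkin and Rullg\aa rd~\cite{mr}. For finitely many Scherk-type ends, the inequality
$|U|\leq|\Omega|$ is essentially contained in Krichever's work~\cite{kr} on amoebas of harmonic
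functions. What is new here is the arbitrary topology, the polygon theorem, and the
identification of the extremal surfaces.

These results fall short of a classification of all embedded genus zero surfaces. We do not
prove that such a surface attains equality in (\ref{eqmain}) when its flux domain is unbounded
and has a vertex. We also do not decide whether a special domain can be the flux domain of a
\emph{connected embedded} surface.

In section~\ref{secprelim} we construct the potential. In section~\ref{secpolygon} we prove that
the flux domain is a polygon. Sections~\ref{secshadow} and~\ref{secJS} contain the proofs of
Theorems~\ref{th2} and~\ref{th3}. The parity and the converse in Theorem~\ref{th1} are proven in
the appendix.

\section{Preliminaries}\label{secprelim}
The right-hand side of (\ref{eqpot}) is even in $N$, so it makes sense for any $2$-varifold in
$\R^2\times\S^1$. It is continuous under varifold convergence, because $\pi$ is proper.

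\begin{lemma}\label{lempot}
Every stationary $2$-varifold in $\R^2\times\S^1$ has a potential.
\end{lemma}
\begin{proof}
A compactly supported vector field on $\R^2$ lifts to a compactly supported horizontal field on
$\R^2\times\S^1$. For such fields, the first variation formula says that the symmetric matrix of
measures $\sigma=\frac12\pi_*((I-\nu\otimes\nu)\mu)$ is divergence free. Since $|\nu|^2+N_3^2=1$,
the right-hand side of (\ref{eqpot}) is the cofactor matrix of $\sigma$. It is therefore
symmetric with closed rows, so it is the Hessian of a distribution $\Phi$. It is also
nonnegative, so $\Phi$ is a convex function.
\end{proof}

Taking the trace in (\ref{eqpot}) gives
\begin{equation}\label{eqtrace}
\Delta\Phi=\tfrac12\pi_*\big((1+N_3^2)\mu\big),\qquad\mbox{so}\qquad
\tfrac12\pi_*\mu\leq\Delta\Phi\leq\pi_*\mu .
\end{equation}
The function $\Phi$ is affine on each component of $\R^2\setminus U$. We call ${\cal V}$ the
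countable set of its gradients on these components.

Two examples will be used. A vertical annulus $L\times\S^1$ makes $\nabla\Phi$ jump across the
line $L$ by a unit normal vector. A piece of $M$ which is the graph of $u$ contributes
$\frac12A(u)$ to $D^2\Phi$, where
\[
A(u)=\frac{I+\nabla u\otimes\nabla u}{W},\qquad W=\sqrt{1+|\nabla u|^2},\qquad\det A(u)=1 .
\]

We need some standard facts on convex functions. The graph of $\partial\Phi$ is closed and
monotone:
\begin{equation}\label{eqmono}
(y-y')\cdot(x-x')\geq0\qquad\mbox{if }y\in\partial\Phi(x),\ y'\in\partial\Phi(x').
\end{equation}
The closure of $\partial\Phi(\R^2)$ is convex, and its interior is contained in
$\partial\Phi(\R^2)$. If $h$ is its support function, then $\Phi(x+z)\leq\Phi(x)+h(z)$. The map
$E\mapsto|\partial\Phi(E)|$ is a Borel measure, equal to $\det D^2\Phi\,dx$ wherever $\Phi$ is
smooth.

If $\partial\Phi(\R^2)$ lies in a line orthogonal to $e$, then $N_3^2+(\nu\cdot e)^2=0$ by
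(\ref{eqpot}), and $M$ is a union of parallel vertical annuli. As this case is excluded,
$\Omega$ is not empty and $\overline\Omega$ is the closure of $\partial\Phi(\R^2)$.

\medskip

On an oriented piece of $M$ with position vector $X$, the conjugate immersion satisfies
$dX^*=N\times dX$. Let $\omega$ be the horizontal part of $dX^*$ rotated by $-\pi/2$. It is a
smooth closed $\R^2$-valued $1$-form. A direct computation gives:
\begin{itemize}
\item on the graph of $u$ with its upward normal, $\omega=A(u)\,dx$;
\item where $N_3=0$, $\omega(e_3)=-\nu$, and $\omega$ vanishes on horizontal tangent vectors.
\end{itemize}

Finally, let $v$ solve the minimal graph equation on a simply connected domain $D$. Its conjugate
function $\psi_v$ is defined by $d\psi_v=(v_1dy_2-v_2dy_1)/\sqrt{1+|\nabla v|^2}$. It is the
height function of the conjugate surface, up to sign, and it satisfies $|\nabla\psi_v|<1$. We
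shall use the following three results.

\begin{lemma}[Jenkins and Serrin~\cite{js}; see {\cite[Lemma 3]{mrt}}]\label{lemJS}
Let $T\subset\partial D$ be an open segment, oriented as $\partial D$. Then $v$ tends to
$+\infty$ on $T$ if and only if $\int_Td\psi_v$ equals the length of $T$.
\end{lemma}

\begin{lemma}[Mazet; see {\cite[Lemma 5]{mrt}}]\label{lemuniq}
Two solutions on $D$ whose conjugate functions are bounded and agree on $\partial D$ differ by
a constant.
\end{lemma}

\begin{lemma}[Bartnik and Simon~\cite{bs}; see {\cite[Section 2.2]{mt}}]\label{lemBS}
Let $B$ be a disk, and let $\varphi:\partial B\to\R$ satisfy $|\varphi(p)-\varphi(q)|<|p-q|$
for $p\neq q$. Then there is a solution on $B$ whose conjugate function has boundary values
$\varphi$.
\end{lemma}

\section{The flux domain is a polygon}\label{secpolygon}
For a unit vector $e$, let
\[
F_e=\{y\in\overline\Omega\ |\ y\cdot e=h(e)\}
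\]
be the face of $\overline\Omega$ with outer normal $e$. It may be empty. We say that a sequence
$x_i\in\R^2$ \emph{diverges in the direction $e$} if $|x_i|\to\infty$ and $x_i/|x_i|\to e$.

\begin{lemma}\label{lemface}
Let $x_i$ diverge in the direction $e$, and let $y_i\in\partial\Phi(x_i)$.
\begin{itemize}
\item[(i)] Every limit point of $\{y_i\}_i$ lies in $F_e$.
\item[(ii)] If $F_e$ is non-empty and bounded, then $\{y_i\}_i$ is bounded.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $y'\in\partial\Phi(x')$. By (\ref{eqmono}), $(y_i-y')\cdot(x_i-x')\geq0$. If $y_i\to y$ along
a subsequence, we divide by $|x_i|$ and obtain $y\cdot e\geq y'\cdot e$. Since $y'$ is arbitrary,
this gives \emph{(i)}.

Suppose that $|y_i|\to\infty$ and $y_i/|y_i|\to d$ along a subsequence. Dividing by $|x_i||y_i|$,
we obtain $d\cdot e\geq0$. Take $y\in F_e$. By convexity, the half line $y+\R_+d$ lies in
$\overline\Omega$. Since $d\cdot e\geq0$, it lies in $F_e$. This proves \emph{(ii)}.
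\end{proof}

The next lemma is the source of the integrality. Observe that the area bounds it needs come from
the convexity of $\Phi$.

\begin{lemma}\label{lemlimit}
Let $x_i$ diverge in the direction $e$, and assume that $F_e$ is non-empty and bounded. Then,
along a subsequence, $M-(x_i,0)$ converges as a varifold to a finite sum
$\sum_jm_j\,(L_j\times\S^1)$, possibly empty. Here the $L_j$ are lines parallel to $e$, the $m_j$
are positive integers, and $\sum_jm_j$ is at most the length of $F_e$. The functions
$\Phi(x_i+\cdot)-\Phi(x_i)$ converge locally uniformly to a potential of this limit. If
$x_i\in U$ for all $i$, then one of the lines $L_j$ contains the origin.
\end{lemma}
\begin{proof}
Let $\Phi_i=\Phi(x_i+\cdot)-\Phi(x_i)$. For any bounded sequence $z_i$, the points $x_i+z_i$
diverge in the direction $e$. By Lemma~\ref{lemface}-\emph{(ii)}, the functions $\Phi_i$ are
therefore uniformly Lipschitz on compact sets, and a subsequence converges to a convex function
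$\Phi_\infty$. By Lemma~\ref{lemface}-\emph{(i)}, the subgradients of $\Phi_\infty$ lie in $F_e$.

The measures $\Delta\Phi_i$ are locally uniformly bounded. By (\ref{eqtrace}), so are the areas
of the surfaces $M-(x_i,0)$. Allard's compactness theorem~\cite{al} gives a subsequence
converging to a stationary integral varifold $V$, and $\Phi_\infty$ is a potential of $V$.

The derivative of $\Phi_\infty$ in the direction $e$ is constant. By (\ref{eqpot}),
$N_3^2+(\nu\cdot e)^2=0$ almost everywhere on $V$, so the tangent plane of $V$ is spanned by $e$
and $e_3$. Applying the first variation formula to the fields $fe$ and $fe_3$, with $f$ a test
function, we see that the mass of $V$ is invariant under translations in these two directions.
Since $V$ is integral, it is a locally finite sum of annuli $L_j\times\S^1$ with integer
multiplicities $m_j$. The gradient of $\Phi_\infty$ jumps by $m_j$ across $L_j$ and stays in
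$F_e$, which bounds $\sum_jm_j$.

The last assertion follows from the lower area bound given by the monotonicity formula.
\end{proof}

In particular:
\begin{quote}
$(*)$ If a sequence of points of $U$ diverges in the direction $e$ and $F_e\neq\emptyset$, then
$F_e$ has length at least one.
\end{quote}

\begin{proposition}\label{proppolygon}
If $\Omega\neq\R^2$, then $\partial\Omega$ is the union of a locally finite family of sides, each
of length at least one.
\end{proposition}
\begin{proof}
Let $y_0\in\partial\Omega\setminus{\cal V}$. Choose $y_i\in\Omega\setminus{\cal V}$ converging to
$y_0$, and points $x_i$ with $y_i\in\partial\Phi(x_i)$. Since $y_i\notin{\cal V}$, we have
$x_i\in U$.

Suppose first that a subsequence of $\{x_i\}_i$ diverges in some direction $e$. Then $y_0\in F_e$
by Lemma~\ref{lemface}, and $F_e$ has length at least one by $(*)$.

Otherwise a subsequence converges to a point $x$, and $y_0\in\partial\Phi(x)$. Choose $e$ with
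$y_0\in F_e$. For $t\geq0$,
\[
\Phi(x)+t\,y_0\cdot e\leq\Phi(x+te)\leq\Phi(x)+t\,h(e)=\Phi(x)+t\,y_0\cdot e .
\]
Hence $y_0\in\partial\Phi(x+te)$. As $y_0\notin{\cal V}$, the half line $x+\R_+e$ lies in $U$,
and $(*)$ applies again.

Thus the faces of length at least one cover $\partial\Omega$, up to a countable set. They form a
locally finite family, because $\partial\Omega$ has locally finite length. Their union is
therefore closed, and it is all of $\partial\Omega$.
\end{proof}

Let $a$ be a vertex of $\Omega$, and let $C_a$ be the interior of its normal cone, so that
$F_e=\{a\}$ for unit vectors $e\in C_a$. By $(*)$, each closed sector contained in
$C_a\cup\{0\}$ meets $U$ in a bounded set. On the far part of such a sector $\nabla\Phi$ is
constant, and it equals $a$ by Lemma~\ref{lemface}. This is the empty wedge mentioned in the
introduction.

\begin{proposition}\label{propinteger}
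Every bounded side of $\Omega$ has integer length.
\end{proposition}
\begin{proof}
Let $F_e=[a,b]$ be such a side, let $\ell$ be its length, and let $\tau=(b-a)/\ell$. Choose
$e_a\in C_a$ and $e_b\in C_b$ close to $e$. Let $\sigma_t$ be the segment of the line
$\{x\cdot e=t\}$ which joins the half lines $\R_+e_a$ and $\R_+e_b$. For $t$ large, $\nabla\Phi$
equals $a$ near one end of $\sigma_t$ and $b$ near the other. Along $\sigma_t$, the derivative
$\partial_\tau\Phi$ is monotone, is locally constant outside $U$, and increases by $\ell$ in
total. All directions between $e_a$ and $e_b$, other than $e$, lie in $C_a\cup C_b$. So points of
$U\cap\sigma_t$ diverge in the direction $e$ as $t\to\infty$.

Consider a sequence $t_i\to\infty$ and sequences $x_i^1,\dots,x_i^q\in U\cap\sigma_{t_i}$ whose
mutual distances tend to infinity. After passing to a subsequence, Lemma~\ref{lemlimit} applies
to each of them and gives limits with total multiplicities $m^1,\dots,m^q\geq1$. Let $R$ be so
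large that all the limit lines pass at distance less than $R$ from the origin. Subgradients of
convex functions converge at the points where the limit is differentiable. Hence the increase of
$\partial_\tau\Phi$ on the interval of $\sigma_{t_i}$ with center $x_i^l$ and radius $R$ tends to
$m^l$. These $q$ intervals are disjoint for $i$ large, so $q\leq\ell$.

We may therefore choose the sequences so that $q$ is maximal. Then $U\cap\sigma_{t_i}$ stays at
bounded distance from $\{x_i^1,\dots,x_i^q\}$, since otherwise we could add one more sequence.
After increasing $R$, the $q$ intervals cover $U\cap\sigma_{t_i}$. All the increase of
$\partial_\tau\Phi$ takes place in them, and so $\ell=m^1+\dots+m^q$.
\end{proof}

\begin{proposition}\label{propgrowth}
The domain $\Omega$ is bounded if and only if $M$ has linear area growth.
\end{proposition}
\begin{proof}
Let $D_R$ be the disk of radius $R$ centered at the origin. By (\ref{eqtrace}), linear area
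growth means that $\Delta\Phi(D_R)\leq CR$ for $R\geq1$. This holds if $\Phi$ is Lipschitz, that
is, if $\Omega$ is bounded.

Conversely, assume this bound, and normalize $\Phi$ so that $\Phi\geq\Phi(0)=0$. The mean of
$\Phi$ on $\partial D_R$ has derivative $\Delta\Phi(D_R)/(2\pi R)$, so it is $O(R)$. Since $\Phi$
is nonnegative and subharmonic, $\sup_{D_{R/2}}\Phi=O(R)$. A convex function with linear growth
is Lipschitz.
\end{proof}

\section{The area of the shadow}\label{secshadow}
Let $Z=\{N_3=0\}\subset M$. By properness and Sard's theorem, $\pi(Z)$ is closed and has measure
zero. Near a point $x\notin\pi(Z)$, the surface consists of finitely many graphs
$u_1,\dots,u_d$. The parity of $d=d(x)$ does not depend on $x$, since it is the degree modulo~$2$
of the proper map $\pi|_M$.

For positive definite $2\times2$ matrices we have
$\sqrt{\det(A+B)}\geq\sqrt{\det A}+\sqrt{\det B}$, with equality only if $A$ and $B$ are
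proportional. Outside $\pi(Z)$ we have $D^2\Phi=\frac12\sum_jA(u_j)$, and therefore
\begin{equation}\label{eqdet}
\det D^2\Phi\geq\frac{d^2}4 .
\end{equation}
Equality holds only if all the matrices $A(u_j)$ coincide. Integrating, we obtain
\begin{equation}\label{eqsheets}
\int_Ed(x)^2\,dx\leq4\,|\partial\Phi(E)| .
\end{equation}
If $U\neq\R^2$, then $d$ is even, so $d\geq2$ almost everywhere on $U$. This proves
(\ref{eqmain}).

\begin{lemma}\label{lemfull}
If $U=\R^2$, then $\Omega=\R^2$.
\end{lemma}
\begin{proof}
Suppose that $U=\R^2$ and $\Omega\neq\R^2$. After a rotation and the addition of a linear
function to $\Phi$, we may assume $h(0,1)=0$. Then $\Phi$ is non-increasing in $x_2$, and it has
a subgradient whose second coordinate is greater than $-1/16$. On $[-2,2]\times[0,4T]$, the
oscillation $\delta$ of $\Phi$ is thus at most $T/4+C$, with $C$ independent of $T$.

On $Q=[-1,1]\times[T,3T]$, the subgradients of $\Phi$ lie in
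$[-\delta,\delta]\times[-\delta/T,\delta/T]$. Since $d\geq1$ almost everywhere, (\ref{eqsheets})
gives $4T=|Q|\leq16\delta^2/T$. So $T\leq2\delta\leq T/2+2C$, which is false for $T$ large.
\end{proof}

\begin{remark}
If $\Omega$ is bounded, (\ref{eqsheets}) gives $\int_M|N_3|\,d\mu=\int d(x)\,dx\leq2|\Omega|$,
even when the genus is infinite. Since $\Phi(Rx)/R\to h(x)$, the ratio $\Delta\Phi(D_R)/R$ tends
to the perimeter $2k$ of $\Omega$. By (\ref{eqtrace}), the area of $M$ over $D_R$ is then
asymptotic to $4kR$. Any surface with this growth satisfies $|U|\leq\frac k2\cot\frac\pi{2k}$,
the area of the regular $2k$-gon with unit sides. Karcher's most symmetric tower attains this
bound.
\end{remark}

We turn to the equality case. Suppose that a connected, embedded, non-flat minimal surface is
invariant under $x_3\mapsto-x_3$. Its tangent plane at a point of the mirrors $\{x_3=0\}$ and
$\{x_3=1\}$ is vertical, since otherwise the surface would contain a piece of the mirror. So it
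meets the mirrors orthogonally, along a locally finite family of disjoint, properly embedded
curves $\Gamma_j$.

Note also that $\mu(Z)=0$ on a connected non-flat surface, by analyticity. Since $\pi$ is a local
diffeomorphism outside $Z$, the measure $D^2\Phi$ is then absolutely continuous.

\begin{proposition}\label{propbigraph}
Let $M$ be a bigraph. Then $\Phi$ is $C^1$ on $\R^2$ and smooth on $U^+$, we have
$d(\nabla\Phi\circ\pi)=\omega$ on $M^+$, and the set $\nabla\Phi(\R^2\setminus U^+)$ is
countable. Moreover, $U\neq\R^2$ and equality holds in (\ref{eqmain}) for all $E$.
\end{proposition}
\begin{proof}
Let $p\in\Gamma_j$. In suitable coordinates centered at $p$, the surface is given by
$x_2=f(x_1,x_3)$, with $f$ even in $x_3$ and $\nabla f(0)=0$. The Jacobi function $N_3$ has a
sign on $M^+$ near $p$ and vanishes on $\Gamma_j$. By Hopf's lemma $f_{33}(0)\neq0$, say
$f_{33}(0)>0$. Then $f_{11}(0)<0$.

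So $\pi$ maps a neighborhood of $p$ in $M^+$ onto the side $\{x_2>f(x_1,0)\}$ of the curve
$\pi(\Gamma_j)$, near $\pi(p)$. This side contains a closed half disk centered at $\pi(p)$, with
its center removed. Two such punctured half disks with the same center always meet. Since $\pi$
is injective and open on $M^+$, it is injective on $\overline{M^+}$. By properness, the other
side of $\pi(\Gamma_j)$ lies locally outside $U$. There is at least one curve $\Gamma_j$, because
$M$ is connected. Hence $U\neq\R^2$.

Over $U^+$, the surface consists of the graphs of $u$ and $-u$. So $D^2\Phi=A(u)$ there, which
means that $d(\nabla\Phi\circ\pi)=\omega$ on $M^+$. The form $\omega$ is smooth up to $\Gamma_j$
and vanishes along it. Therefore $\nabla\Phi$ extends continuously from $U^+$ to
$\pi(\Gamma_j)$, with a constant value. On the other side of this curve, $\nabla\Phi$ is locally
constant. There is no jump across the curve, since $D^2\Phi$ is absolutely continuous. So $\Phi$
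is $C^1$ and $\nabla\Phi(\R^2\setminus U^+)\subset{\cal V}$.

Finally, $\det D^2\Phi=1$ on $U^+$ and $|U\setminus U^+|=0$. Thus
$|\partial\Phi(E)|=|E\cap U|$.
\end{proof}

The following proposition finishes the proof of Theorem~\ref{th2}.

\begin{proposition}\label{proprigid}
Let $M$ be connected, embedded and not flat, with $U\neq\R^2$. If equality holds in
(\ref{eqmain}) for all $E$, then $M$ is a bigraph.
\end{proposition}
\begin{proof}
By (\ref{eqdet}), we have $d=2$ and $A(u_1)=A(u_2)$ on $U\setminus\pi(Z)$. The eigenvalues of
$A(u)$ are $W$ and $1/W$, so this implies $\nabla u_2=\pm\nabla u_1$. On a small disk where
$\nabla u_1\neq0$, we get $u_2=\pm u_1+c$ with a fixed sign. The isometry
$\rho(x,x_3)=(x,\pm x_3+c)$ is not the identity, and it maps an open piece of $M$ into $M$. By
analytic continuation, $\rho(M)=M$.

Suppose that $\rho$ is a translation. It preserves fibers with two points, so it has order two.
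Then $M/\rho$ is a proper surface in $\R^2\times(\R/\Z)$. It has exactly one point over each
point of $U\setminus\pi(Z)$, and none over $\R^2\setminus U$. This contradicts the invariance of
the degree modulo~$2$. So $\rho$ is a reflection, and we may assume that it is
$x_3\mapsto-x_3$. Its fixed points on $M$ lie in $Z$. Hence each point of $U\setminus\pi(Z)$ has
exactly one preimage in $M^+$.

\begin{claim}\label{claim1}
$Z\cap M^+=\emptyset$.
\end{claim}

Suppose not. The set $Z$ is the preimage of the equator under the Gauss map, which is a
non-constant conformal map. So $Z\cap M^+$ contains a regular arc $\gamma$ on which $dN\neq0$,
and $N_3$ vanishes to first order along $\gamma$. At a point where $\gamma$ is not vertical,
$\pi|_M$ has a fold, and an open set of points has two preimages in $M^+$. This is impossible,
so $\gamma$ is a vertical segment. Let $x_0=\pi(\gamma)$.

Let $G\subset M^+\setminus Z$ be a one-sided neighborhood of $\gamma$, oriented so that $N_3>0$.
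Near each of its points, $G$ is the graph of a function $u$, and $D^2\Phi=A(u)$ almost
everywhere. Since $D^2\Phi$ is absolutely continuous, $\Phi$ is smooth on $\pi(G)$ and
$d(\nabla\Phi\circ\pi)=\omega$ on $G$. So $\nabla\Phi\circ\pi$ extends continuously to $\gamma$.
It maps $\gamma$ to a curve contained in $\partial\Phi(x_0)$, with velocity $\omega(e_3)=-\nu$.

The unit vector $\nu$ is not constant along $\gamma$, because $dN$ is conformal and non-zero.
Thus the convex set $\partial\Phi(x_0)$ is not contained in a line, and it has positive area.
This contradicts equality in (\ref{eqmain}) for $E=\{x_0\}$, and Claim~\ref{claim1} is proven.

\medskip
Now $\pi|_{M^+}$ is a local diffeomorphism for which almost every point has at most one
preimage. It is therefore injective, and $M$ is a bigraph.
\end{proof}

\section{Recovering the Jenkins-Serrin problem}\label{secJS}
A saddle tower is a bigraph by Krust's theorem; see \cite[Section 3]{mrt}. By
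Theorem~\ref{th2}, Theorem~\ref{th3} is then a consequence of the following proposition. No
curvature bound and no information on the ends is assumed in it.

\begin{proposition}\label{proptower}
A bigraph of genus zero is a saddle tower, built on its flux domain.
\end{proposition}
\begin{proof}
Since $M$ is connected and is the double of $\overline{M^+}$, the sets $M^+$ and $U^+$ are
connected. The surface meets both mirrors. Otherwise it would lift to a proper minimal surface
contained in a slab of $\R^3$, which would be flat by the half-space theorem~\cite{hm}. So there
are at least two curves $\Gamma_j$, and none of them separates $M$. As $M$ has genus zero, none
of them is closed. Every component of $\R^2\setminus U^+$ contains one of the unbounded curves
$\pi(\Gamma_j)$. Hence $U^+$ is simply connected.

The Hessian of the convex function $\Phi$ is positive definite on $U^+$. So $\nabla\Phi$ is a
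diffeomorphism from $U^+$ onto an open subset of $\Omega$. By Proposition~\ref{propbigraph}, the
complement of this subset in $\Omega$ is countable, and it is closed in $\Omega$. If it were not
empty it would have an isolated point, and $\nabla\Phi(U^+)$ would not be simply connected.
Therefore
\[
y=\nabla\Phi\circ\pi:M^+\to\Omega
\]
is a diffeomorphism.

Since $dy=\omega$, the conjugate surface of $M^+$ is, after a rotation, the graph of a solution
$v$ of the minimal graph equation on $\Omega$. Replacing $v$ by $-v$ if necessary, its conjugate
function is $\psi=x_3\circ y^{-1}$. We have $0<\psi<1$ in $\Omega$, and $\psi$ extends to a
$1$-Lipschitz function on $\overline\Omega$. By Bernstein's theorem $\Omega\neq\R^2$, so
$\partial\Omega$ is polygonal by Proposition~\ref{proppolygon}. It remains to find the boundary
values of $\psi$.

\begin{claim}\label{claim2}
Let $y_0\in\partial\Omega$ with $0<\psi(y_0)<1$. Then $y_0$ is interior to a unit segment of
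$\partial\Omega$ on which $\psi$ is affine and goes from $0$ to $1$.
\end{claim}

Take $p_i\in M^+$ with $y(p_i)\to y_0$. The graph $M^+$ is stable and its boundary lies in the
mirrors. By Schoen's estimate~\cite{sc}, its curvature is bounded on every slab
$\{\varepsilon\leq x_3\leq1-\varepsilon\}$. Translate $M^+$ horizontally so that $\pi(p_i)=0$. A
subsequence of these pointed surfaces converges smoothly to a connected minimal immersion
$(\Sigma,p)$ in the open slab $\{0<x_3<1\}$. It satisfies $N_3\geq0$, and on each of its
divergent paths of finite length the height tends to $0$ or $1$. The maps $y$ converge to a
primitive $y_\infty:\Sigma\to\overline\Omega$ of $\omega$, with $y_\infty(p)=y_0$ and
$\psi\circ y_\infty=x_3$.

If $N_3(p)>0$, then $y_\infty$ is a local diffeomorphism at $p$, and $y_0\in\Omega$, which is
false. So $N_3(p)=0$, and $N_3\equiv0$ by the maximum principle. Then $\Sigma$ is a piece of a
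vertical plane, and it contains the whole vertical segment through $p$. Since
$\omega(e_3)=-\nu$, the map $y_\infty$ sends this segment onto a unit segment of
$\overline\Omega$, on which $\psi$ is affine and goes from $0$ to $1$. The point
$y_0\in\partial\Omega$ is interior to this segment, so the segment lies in $\partial\Omega$.
Claim~\ref{claim2} is proven.

\begin{claim}\label{claim3}
The function $\psi$ is not identically $0$, nor identically $1$, on any segment of
$\partial\Omega$.
\end{claim}

Suppose that $\psi=0$ on a segment; the other case is the same. Let $B$ be a small disk with a
diameter $I$ inside this segment, such that $B^+=B\cap\Omega$ is a half disk. Let $s$ be the
reflection in $I$, and extend $\psi$ to $\overline B$ as an odd function. Every chord of $B$
other than $I$ passes through an open half disk, where $|\nabla\psi|<1$. So the values of $\psi$
on $\partial B$ satisfy the hypothesis of Lemma~\ref{lemBS}. Let $w$ be the solution on $B$ given
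by that lemma.

The conjugate function of $w\circ s$ is $-\psi_w\circ s$, which has the same boundary values as
$\psi_w$. By Lemma~\ref{lemuniq}, $\psi_w$ is odd, so it vanishes on $I$. Applying
Lemma~\ref{lemuniq} again, on $B^+$, we find that $v-w$ is constant. Hence $v$ extends smoothly
across $I$.

Each interior point $y_0$ of $I$ is thus the end of a path in $B^+$ whose lift to the graph of
$v$ has finite length. This graph is isometric to $M^+$, and $M$ is complete. So the
corresponding path in $M^+$ converges to some $p\in\overline{M^+}$, and
$y_0=\nabla\Phi(\pi(p))$. Since $y_0\notin\Omega$, we have $\pi(p)\notin U^+$. Therefore $y_0$
belongs to the countable set $\nabla\Phi(\R^2\setminus U^+)$. This cannot hold for all interior
points of $I$, and Claim~\ref{claim3} is proven.

\medskip
By Claim~\ref{claim2}, the set $\partial\Omega\cap\{0<\psi<1\}$ is a disjoint union of open unit
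segments. By Claim~\ref{claim3} it is dense in $\partial\Omega$. Hence these segments divide
$\partial\Omega$ into unit edges, at whose endpoints $\psi$ takes the values $0$ and $1$
alternately. By Lemma~\ref{lemJS}, $v$ tends alternately to $+\infty$ and $-\infty$ on the edges.
Since $0\leq\psi\leq1$, the surface $M$ is a saddle tower.
\end{proof}

\begin{remark}
By Lemma~\ref{lemuniq}, $v$ is determined up to a constant by the marked domain. This domain is
not special, because a special domain has a unit chord joining a point where $\psi=0$ to a point
where $\psi=1$, while $|\nabla\psi|<1$. So when $\Omega$ has a vertex, $M$ is exactly the surface
of \cite{ka} or \cite{mrt} associated with $\Omega$.
\end{remark}

\section{Appendix}
We complete here the proof of Theorem~\ref{th1}.

\begin{proposition}
If $\Omega$ is bounded, then its perimeter is even.
\end{proposition}
\begin{proof}
We use the following result of White~\cite{wh}. If stationary integral varifolds converge, and
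their associated flat chains modulo~$2$ have no boundary, then these chains converge to the
chain associated with the limit. This applies to the translates of $M$ in
Lemma~\ref{lemlimit}.

Consider a side of length $\ell$, with the notation of the proof of
Proposition~\ref{propinteger}. The ends of the interval centered at $x_i^l$ stay away from $U$.
By White's theorem, for $i$ large, the horizontal lift of this interval has intersection number
$m^l$ with $M$, modulo~$2$. So the horizontal lift of $\sigma_{t_i}$ has intersection number
$\ell$ with $M$, modulo~$2$.

Choose one such segment for each side, and join consecutive segments by arcs in the empty wedges
of the vertices. We obtain a horizontal closed curve, whose intersection number with $M$ is the
perimeter of $\Omega$, modulo~$2$. This curve is contractible, so the number is zero.
\end{proof}

\begin{proposition}
Every domain described in Theorem~\ref{th1} is a flux domain.
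\end{proposition}
\begin{proof}
Suppose first that the domain has a vertex and is not special. Divide its boundary into unit
edges. Their number is even if the domain is bounded. So the saddle tower of \cite{ka} or
\cite{mrt} exists. By Proposition~\ref{propbigraph}, $\nabla\Phi\circ\pi$ is a primitive of
$\omega$ on $M^+$, so $\nabla\Phi(U^+)$ is congruent to the given domain. The function
$\nabla\Phi$ takes only countably many other values. Hence the flux domain of the tower is the
given domain, up to a rigid motion.

The remaining domains come from flat surfaces. A horizontal plane has $\Omega=\R^2$. Potentials
add when we take unions. A family of equally spaced parallel vertical annuli has, as its set of
subgradients, a segment of integer length, a half line or a line, according as the family is
finite, infinite on one side, or infinite on both sides. Each special domain, each strip and the
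half plane is the interior of the Minkowski sum of two such sets with different directions.
\end{proof}

\end{document}
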